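\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\excl}{\mathsf{excl}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sur}{\mathsf{sur}}
\newcommand{\gain}{\mathsf{gain}}

\title{The Limiting Density of a Minor-Closed Class is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{limiting density} of a proper minor-closed class $\Fcal$ is the number $\delta(\Fcal)$ for which the densest $n$-vertex members of $\Fcal$ have $(\delta(\Fcal)+o(1))n$ edges. Kapadia and Norin proved that it is always rational.

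We prove that $\delta(\Fcal)$ can be computed exactly, in elementary time, from the excluded minors of $\Fcal$, and we bound its denominator. We also show that an inequality $|E|\le r|V|+c$ with $r$ rational holds throughout a minor-closed class once it holds for the members of bounded size. This size bound is explicit and does not depend on the class. Finally, for every rational $r\geq 0$, we construct a finite list of graph sequences such that $\delta(\Fcal)>r$ if and only if $\Fcal$ contains one of them entirely. The proofs transfer to edge counting the dichotomy between absent and abundant pieces of a flat wall that Paul, Protopapas, Thilikos, and Wiederrecht used for Erd\H{o}s--P\'osa dualities.
\end{abstract}

\section{Introduction}

How many edges force a given minor? The question goes back to Mader \cite{Mader67}, and its exact answers have been found one family of minors at a time. In this paper we give a single algorithm that finds the leading coefficient of the answer for every finite set of excluded minors.

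\subsection{Edge densities of minor-closed classes}

\paragraph{Minors and densities.}
Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. For a set $\Zcal$ of graphs, $\excl(\Zcal)$ is the class of graphs with no minor in $\Zcal$. A minor-closed class is \emph{proper} if it omits some graph. Every such class equals $\excl(\Zcal)$ for a finite non-empty $\Zcal$ \cite{GMXX}. Let $\ex_{\Fcal}(n)$ be the largest number of edges of an $n$-vertex graph in $\Fcal$, or $0$ if there is no such graph. The \emph{limiting density} of $\Fcal$ is
\[
\delta(\Fcal)=\limsup_{n\to\infty}\ex_{\Fcal}(n)/n .
\]
For proper minor-closed classes it is finite \cite{Mader67}, and the upper limit is a limit \cite{Eppstein}.

\paragraph{Known values.}
For $K_t$-minor-free graphs, exact results were obtained by Mader for $t\le7$ \cite{Mader68}, by J{\o}rgensen for $t=8$ \cite{Jorgensen}, and by Song and Thomas for $t=9$ \cite{SongThomas}. For large $t$ the density has order $t\sqrt{\log t}$ \cite{Kostochka,Thomason}.

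Eppstein \cite{Eppstein} studied the set of all limiting densities. He showed that it is closed and well-ordered, and he listed its members up to $3/2$. Kapadia and Norin \cite{KN} proved that $\delta(\Fcal)$ is rational, that a subclass of bounded pathwidth has the same limiting density, and that $\ex_\Fcal(n)-\delta(\Fcal)n$ is eventually periodic. Their proof invokes well-quasi-ordering, and we know of no bound on the denominator that follows from it. This leaves the following question.
\begin{equation}\label{question}
\text{\textsl{Can $\delta(\excl(\Zcal))$ be computed from $\Zcal$?}}
\end{equation}
Numerical approximation does not settle it, because limiting densities accumulate.

\paragraph{Obstructions.}
A related task is to describe, for a given $r$, the inclusion-minimal minor-closed classes whose density exceeds $r$. These are second-order obstructions in the sense of \cite{PPTW}. Kominatos, Mahmoud, and Thilikos \cite{KMT} recently studied such obstructions for densities below $3/2$. To our knowledge, neither \eqref{question} nor the construction of these obstructions has been settled in general.

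\paragraph{Our results.}
Write $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$.

\begin{theorem}[Main result]\label{thm:main}
There is an algorithm that, given a non-empty set $\Zcal$ of graphs on at most $h$ vertices each, outputs the exact value of $\delta(\excl(\Zcal))$ in time bounded by an elementary function of $h$. The denominator of this value is at most $\exp_5(\poly(h))$.
\end{theorem}

Our proof does not use the results of \cite{KN}, so it also gives another proof of their rationality theorem. The second result concerns exact inequalities.

\begin{theorem}\label{thm:finite}
Let $r\ge0$ be a rational number with denominator $b$, let $c$ be rational, and let $k\in\mathbb N$. One can compute an integer $n_1\le\exp_3(\poly(r+b+|c|+k))$ such that every graph $G$ with $|G|\ge k$ and $\|G\|>r|G|+c$ has a minor $G'$ with
\[
k\le|G'|\le n_1\qquad\text{and}\qquad\|G'\|>r|G'|+c .
\]
\end{theorem}

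Thus every statement of the form ``each $\Zcal$-minor-free graph on $n\ge k$ vertices has at most $rn+c$ edges'' is decidable, by checking the range $k\le n\le n_1$.

An \emph{$r$-petal} is a pair $(Q,R)$, where $R$ is an independent set of \emph{roots} in the graph $Q$ and $\|Q\|>r|Q-R|$. Its \emph{$n$-th fan} consists of $n$ copies of $Q$ that share $R$ and are otherwise disjoint.

\begin{theorem}\label{thm:obs}
Let $r\ge0$ be a rational number with denominator $b$. One can compute a finite set $\Qcal_r$ of $r$-petals, each with at most $\lfloor r\rfloor+1$ roots and at most $\exp_3(\poly(r+b))$ vertices, with the following property. A proper minor-closed class $\Fcal$ satisfies $\delta(\Fcal)>r$ if and only if it contains all fans of some member of $\Qcal_r$.
\end{theorem}

In particular, there are finitely many minimal classes of density greater than $r$, and each is the minor closure of the fans of a member of $\Qcal_r$. Fans were used by Eppstein \cite{Eppstein}. Finiteness alone can be derived from his approach and well-quasi-ordering. The size bound, and hence the construction of the list, is what we add.

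\subsection{An overview of our approach}

The local structure theorem of Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW} rests on a dichotomy. After passing to a suitable part of a flat wall, every kind of piece attached to the wall is either absent or present everywhere. Pieces of the second kind can be harvested and reassembled, through the wall, into a highly regular minor.

We classify pieces by their contribution to the \emph{weight} $\|G\|-r|G|$. Suppose that $a$ apex vertices have neighbours everywhere in the wall. A vertex of a triangulation joined to these apices contributes $3+a-r$, and it comes with two faces. So a piece with three attachments pays for the face it occupies if it contributes more than $(r-3-a)/2$. If such pieces are abundant, we harvest a long path-like minor in which every step gains weight. If they are absent, two vertices of the wall can be merged without losing weight.

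Consequently, a graph that loses weight under every minor operation has bounded treewidth or contains such a path-like minor. Large graphs of bounded treewidth that lose weight under every operation contain one too. All three theorems follow from these two facts.

Several ingredients are borrowed. Homogeneous walls and folios originate with Robertson and Seymour \cite{GMXIII}. Patches, and the plan of passing from a dense graph to a periodic one, are from Kapadia and Norin \cite{KN}. The use of minor-minimal dense graphs goes back to Mader. The partition in Section~\ref{sec:plots} is a version of the canonical partitions of \cite{SST}, and Section~\ref{sec:prune} shortens linked decompositions in the manner of Lagergren \cite{Lagergren}.

\section{Preliminaries}

\subsection{Weights and critical graphs}

For a vertex set $S$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N_G[S]=S\cup N_G(S)$. Fix a real number $r\ge0$. The \emph{weight} of $G$ is $\omega(G)=\|G\|-r|G|$. For $Q\subseteq V(G)$ put
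\[
\gain(Q)=\omega(G)-\omega(G-Q).
\]
This is the number of edges with an end in $Q$, minus $r|Q|$.

Let $R\subseteq V(G)$. An \emph{$R$-minor} of $G$ is obtained by deleting edges, deleting vertices outside $R$, and contracting edges with both ends outside $R$. The pair $(G,R)$ is \emph{critical} if every proper $R$-minor of $G$ has smaller weight than $G$. We call $G$ critical if $(G,\emptyset)$ is. Every graph has a critical minor of at least its own weight: among its minors of maximum weight, take a minimal one.

\subsection{Patches and chains}

A \emph{patch} of \emph{width} $k$ is a graph $P$ with two sequences of $k$ distinct vertices, its \emph{left} and \emph{right} vertices, such that no edge joins two right vertices. The sequences may overlap. Deleting all left and right vertices leaves the \emph{core} of $P$. Put
\[
v(P)=|P|-k,\qquad e(P)=\|P\|,\qquad \sur(P)=e(P)-r\,v(P).
\]
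The patch is \emph{positive} if $\sur(P)>0$. In that case $v(P)\ge1$.

The \emph{product} $PP'$ of two patches of width $k$ is obtained from disjoint copies by identifying the right vertices of $P$ with the left vertices of $P'$, in order. Its left vertices are those of $P$, and its right vertices are those of $P'$. No parallel edges arise, so $v$, $e$ and $\sur$ are additive.

A \emph{chain} of \emph{length} $\nu$ is a product of $\nu$ positive patches of the same width. We use two immediate facts.
\begin{itemize}
\item[(C1)] If $r$ has denominator $b$, a chain of length $\nu$ and width $k$ has weight at least $\nu/b-rk$.
\item[(C2)] A product of patches of width $k$ whose cores have treewidth at most $w$ has treewidth at most $w+2k$.
\end{itemize}

The next lemma is the usual pumping argument for folios. Set $\iota(k,h)=2^{(h+1)2^{(k+h)^2}}$.

\begin{lemma}\label{lem:pump}
Let $\Fcal=\excl(\Zcal)$, where each graph in $\Zcal$ has at most $h$ vertices. Let $P_1,\dots,P_\nu$ be patches of width $k$ with $\nu>\iota(k,h)$ and $P_1\cdots P_\nu\in\Fcal$. Then there are $i<j$ such that all powers of $P_{i+1}\cdots P_j$ belong to $\Fcal$.
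\end{lemma}

\begin{proof}
Consider graphs with $k$ numbered roots and at most $h$ other vertices. The \emph{folio} of a patch $\Pi$ is the set of those that have a minor model in $\Pi$ in which the $i$-th right vertex lies in the branch set of the $i$-th root, for each $i$. There are at most $\iota(k,h)$ folios.

Suppose $Z\in\Zcal$ has a model in a product $\Pi K$. Each component of the intersection of a branch set with $\Pi$ either contains a right vertex of $\Pi$ or is a whole branch set. Split the components of the first kind into connected sets with one right vertex each, and add the unused right vertices as singletons. Contracting all these sets gives a member $J$ of the folio of $\Pi$, and gluing $J$ to $K$ gives a graph with a $Z$ minor. Hence, for every $K$, the folio of $\Pi$ determines whether $\Pi K\in\Fcal$.

Choose $i<j$ so that $\Pi=P_1\cdots P_i$ and $\Pi P$ have the same folio, where $P=P_{i+1}\cdots P_j$. Then $\Pi P^n\in\Fcal$ if and only if $\Pi P^{n+1}\in\Fcal$. Since $\Pi P\in\Fcal$, every $\Pi P^n$ lies in $\Fcal$, and so does its subgraph $P^n$.
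\end{proof}

\subsection{Walls}

We use $m$-walls as defined in \cite{KTW}. An $m$-wall has $m$ horizontal and $m$ vertical paths, and its \emph{perimeter} is its outer cycle.

\begin{proposition}[\cite{CC,RST}]\label{prop:grid}
There is a polynomial $\psi$ such that every graph of treewidth greater than $\psi(m)$ contains an $m$-wall. Every planar graph on $n$ vertices is a minor of the $14n\times14n$ grid.
\end{proposition}

\begin{proposition}[Flat Wall Theorem \cite{GMXIII,KTW}]\label{prop:flat}
There are polynomials $\alpha$ and $\varphi$ with the following property. Let $W_0$ be a $\varphi(p,m)$-wall in a $K_p$-minor-free graph $G$. Then there are a set $A\subseteq V(G)$ with $|A|\le\alpha(p)$, an $m$-subwall $W$ of $W_0$ in $H=G-A$, and sets $\Omega\subseteq Y\subseteq V(H)$ such that the following hold.
\begin{itemize}
\item[\textup{(F1)}] $V(W)\subseteq Y$. The set $\Omega$ lies on the perimeter of $W$ and contains both ends of every horizontal path of $W$. No vertex of $Y\setminus\Omega$ has a neighbour in $V(H)\setminus Y$.
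\item[\textup{(F2)}] There is a plane graph $\Sigma$ with $\Omega\subseteq V(\Sigma)\subseteq Y$ and with $\Omega$ on its outer face. It contains every edge of $H$ with both ends in $V(\Sigma)$. The neighbourhood in $H$ of each component of $H[Y]-V(\Sigma)$ is a clique of $\Sigma$ with at most three vertices.
\end{itemize}
\end{proposition}

This is the part of flatness that we need. The ends of the horizontal paths are pegs of $W$. The graph $\Sigma$ is the planar reduction of $H[Y]$ in the definition of flatness; equivalently, it is obtained from a rendition by joining the nodes of each cell pairwise. We call the vertices of $\Sigma$ \emph{nodes}, and the vertex sets of the components of $H[Y]-V(\Sigma)$ \emph{flaps}.

\section{Dividing a flat wall into plots}\label{sec:plots}

In this section we give coordinates to all vertices of a flat wall and prove a routing lemma. We keep the notation of Proposition~\ref{prop:flat}, with $m=2n+2$ and $n\ge3$.

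The elements of $[n]^2$ are \emph{positions}. They are the vertices of the $n\times n$ grid, but distances between them are measured in the maximum norm. A \emph{box} is a square subgrid, and its \emph{border} consists of its first and last rows and columns.

\begin{lemma}\label{lem:plots}
One can choose $Y$ and $\Sigma$, and partition $Y$ into \emph{plots} $V_x$ for $x\in[n]^2$ and a further plot $V_\infty\supseteq\Omega$, so that the following hold.
\begin{itemize}
\item[\textup{(G1)}] Every plot is connected in $H$, meets $W$, and contains a node. The plots of two positions adjacent in the grid are joined by an edge.
\item[\textup{(G2)}] If $x$ is not on the border of $[n]^2$, every neighbour of $V_x$ in $H$ lies in a plot $V_y$ with $y$ at distance one from $x$.
\item[\textup{(G3)}] Every edge of $\Sigma$ lies in at most two triangles of $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
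Replace $Y$ by the vertex set of the component of $H[Y]$ containing $W$. Choose $\Sigma$ with as few nodes as possible subject to (F2).

Suppose a triangle of $\Sigma$ has nodes in its inner region. None of them lies in $\Omega$. Delete them from $\Sigma$. A flap adjacent to a deleted node has all its neighbours on or inside the triangle, since these neighbours form a clique. So the neighbourhood of each new flap lies in the triangle, and (F2) still holds. This contradicts minimality. Hence every triangle bounds a face, which proves (G3).

Partition $W$ into the branch sets of the natural model of the $m\times m$ grid, with the perimeter covered by the border branch sets. Merge the border branch sets into $V_\infty$, and merge the others in $2\times2$ blocks to form the sets $V_x$. Add the remaining vertices of $Y$ one at a time to a set in which they have a neighbour.

The plot $V_\infty$ contains $\Omega$, so it contains a node. Each $V_x$ contains at least two vertices on each of two horizontal paths. Following these paths to the left and to the right gives four disjoint paths from $V_x$ to $\Omega$. Thus $V_x$ is not contained in a flap, and being connected, it contains a node. This proves (G1).

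By (F2), the nodes of each plot induce a connected subgraph of $\Sigma$. An edge of $H$ between two plots extends to a path from a node of one to a node of the other with no internal nodes. The ends of this path are adjacent in $\Sigma$. So the graph $\Gamma$ obtained from $H[Y]$ by contracting the plots is a minor of $\Sigma$, and is planar.

Now $\Gamma$ has a spanning subgraph consisting of the $n\times n$ grid and a vertex joined to its border. This subgraph is $3$-connected, so its embedding is unique. Every further edge of $\Gamma$ must therefore join two vertices of one of its faces. Together with (F1), this gives (G2).
\end{proof}

For a box $B$, write $V_B=\bigcup_{x\in B}V_x$. This set is connected in $H$. A position is \emph{deep} if it lies in $[4,n-3]^2$.

\paragraph{Pockets.}
A \emph{pocket} is a non-empty set $Q\subseteq V(H)$ such that $|N_H(Q)|\le3$, the set $N_H[Q]$ is connected in $H$, and $Q$ contains no whole plot. The vertices of $N_H(Q)$ are its \emph{attachments}. By (G1), every flap is a pocket, and so is every non-empty union of flaps with the same neighbourhood.

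A plot that meets a pocket $Q$ is connected and is not contained in $Q$, so it contains an attachment. Hence $N_H[Q]$ meets at most three plots, and (G2) yields the following.
\begin{itemize}
\item[(G4)] If a pocket $Q$ meets $V_x$ for a deep position $x$, then $N_H[Q]$ lies in the plots of positions at distance at most two from $x$.
\end{itemize}

\begin{lemma}\label{lem:link}
Let $s\ge10$ and $1\le j\le3$. Let $D,D_1,\dots,D_j$ be disjoint boxes of side $3s$ consisting of deep positions, such that each $D_i$ lies next to $D$ along a full side. Suppose no pocket with fewer than $j$ attachments meets $V_D$. Let $Q$ be a pocket with $j$ attachments that meets a plot of the central $s\times s$ box of $D$.

Then $H[V_D]-Q$ contains disjoint paths $L_1,\dots,L_j$ such that each $L_i$ starts at an attachment of $Q$ and ends at a vertex with a neighbour in $V_{D_i}$.
\end{lemma}

\begin{proof}
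Form $H'$ from $H[V_D]$ by adding vertices $t_1,\dots,t_j$, where $t_i$ is adjacent to the vertices with a neighbour in $V_{D_i}$. By (G2) and (G4), $N_{H'}(Q)=N_H(Q)$.

Suppose the paths do not exist. By Menger's theorem, some set $S\subseteq V(H')\setminus Q$ with $|S|<j$ meets all paths in $H'-Q$ from $N_H(Q)$ to $\{t_1,\dots,t_j\}$. Let $K$ be the vertex set of a component of $H'-S$ containing a vertex of $Q$ in the central box. Then $K$ contains no $t_i$. Fix $i$ with $t_i\notin S$.

Suppose $K$ contains a whole plot $V_x$, where $x$ is not on the border of $D$. In the grid $D$ there are three paths from $x$ to the side facing $D_i$ that share only $x$. At most two plots meet $S$, and $V_x$ is not one of them. So the plots along one of the three paths avoid $S$. Their union is connected and adjacent to $t_i$, which gives the contradiction $t_i\in K$.

Thus every plot off the border of $D$ that meets $K$ also meets $S$, and there are at most two such plots. Since $K$ is connected and meets the central box, (G2) shows that it lies in these plots, far from the border of $D$. Hence $N_H(K)=N_{H'}(K)\subseteq S$, and $K$ contains no whole plot. So $K$ is a pocket with fewer than $j$ attachments, a contradiction.
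\end{proof}

\section{Harvesting a chain}\label{sec:harvest}

This section treats critical graphs of large treewidth. The bound in the lemma does not depend on $r$, which is essential for Theorem~\ref{thm:main}.

\begin{lemma}[Harvesting lemma]\label{lem:harvest}
For all integers $p,\nu\ge1$ and $k\ge0$ one can compute $w_0\le(p+\nu)^{\poly(p+k)}$ such that the following holds for every real $r\ge0$. Let $(G,R)$ be critical with $|R|\le k$. Suppose that $G-R$ is $K_p$-minor-free and has treewidth greater than $w_0$.

Then $G$ has an $R$-minor that is a chain of length $\nu$ and width at most $\alpha(p)+k+3$, and whose $\nu$ patches have cores of treewidth at most $w_0$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(p)$ and set
\[
M=42(3\nu+3+\alpha),\qquad f=2(\alpha+k)+4,\qquad n=10M^{f+1}+6,\qquad w_0=\psi(\varphi(p,2n+2)).
\]

\paragraph{Step 1: Choosing the wall.}
Let $G_0=G-R$. Choose an inclusion-minimal set $U\subseteq V(G_0)$ with
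\[
|N_{G_0}(U)|\le\alpha+3\qquad\text{and}\qquad\tw(G_0[U])>w_0 .
\]
One exists, because $V(G_0)$ satisfies both conditions. Take a $\varphi(p,2n+2)$-wall in $G_0[U]$. Apply Proposition~\ref{prop:flat} to this wall in the graph $G_0$, and then apply Lemma~\ref{lem:plots}. Let $A_0$ be the resulting apex set and put $A=A_0\cup R$. Then $H=G-A$ and $V(W)\subseteq U$.

\paragraph{Step 2: Making it homogeneous.}
We define at most $f$ sets of positions, called \emph{features}:
\begin{itemize}
\item for each $u\in A$, the positions whose plots contain a neighbour of $u$;
\item the positions whose plots meet $N_{G_0}(U)$;
\item for $j=1,2$, the positions whose plots meet a pocket with at most $j$ attachments;
\item for $i=0,\dots,|A|$, the positions whose plots meet a pocket of gain greater than $(r-3-i)/2$.
\end{itemize}
Gains are taken in $G$, so they include the edges to $A$.

Start with the box of all deep positions and divide it into $M\times M$ equal boxes, called \emph{tiles}. If a feature meets the current box but misses a tile, make that tile the current box and divide again. Each repetition reduces the number of features meeting the current box. We end with a box $B$ whose tiles have side $s\ge10$, such that
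\begin{equation}\label{homog}
\text{every feature that meets $B$ meets every tile of $B$.}
\end{equation}

Let $A'$ be the set of vertices of $A$ with a neighbour in $V_B$, and put $a=|A'|$. Call a pocket \emph{rich} if its gain exceeds $(r-3-a)/2$.

Since $|N_{G_0}(U)|<M^2$, the set $V_B$ avoids $N_{G_0}(U)$. It is connected and meets $W$, so $V_B\subseteq U$. A pocket $Q\subseteq V_B$ is therefore a proper subset of $U$ with $|N_{G_0}(Q)|\le\alpha+3$. The minimality of $U$ gives
\begin{equation}\label{smalltw}
\tw(G[Q])\le w_0\qquad\text{for every pocket }Q\subseteq V_B .
\end{equation}

\paragraph{Step 3: Reassembling pockets.}
Group the tiles into $3\times3$ blocks, called \emph{zones}. The zones form a grid of side $M/3\ge14(3\nu+3)$.

Let $T$ be a planar graph on at most $3\nu+3$ vertices, divided into \emph{hubs} and \emph{sites}. Assume that the sites are pairwise non-adjacent and all have the same degree $j\in\{1,2,3\}$. By Proposition~\ref{prop:grid}, $T$ has a model in the grid of zones.

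We may assume that each site is represented by a single zone. Indeed, since $j\le3$, its branch set contains a zone from which $j$ paths, disjoint except at their start, lead to the branch sets of the $j$ neighbouring hubs. Transfer the interiors of these paths to the hubs.

Suppose now that no pocket with fewer than $j$ attachments meets $V_B$. Suppose also that, for each site, we have chosen a pocket with $j$ attachments meeting a plot of the central tile of its zone. By (G4) and (G2), these pockets lie in their own zones and are pairwise non-adjacent. Lemma~\ref{lem:link} joins the attachments of each pocket, inside its zone, to the branch sets of the neighbouring hubs. Add these paths to the hubs and contract each hub.

We obtain an $R$-minor of $G$ consisting of $A$, the hubs, and the chosen pockets, with the following properties.
\begin{itemize}
\item Hubs that are adjacent in $T$ are adjacent.
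\item Every hub is adjacent to all of $A'$, by \eqref{homog}.
\item Every edge with an end in a chosen pocket survives. The attachments of the pocket become the $j$ hubs adjacent to its site.
\end{itemize}
If $T$ has no sites, the first two properties hold without any assumption on pockets. In each case below we delete the edges that are not listed. The claim about cores will follow from \eqref{smalltw}.

\paragraph{Step 4: A pocket with at most two attachments meets $V_B$.}
Let $j\in\{1,2\}$ be the least number of attachments of a pocket meeting $V_B$. By \eqref{homog}, the plots of each tile meet a pocket with exactly $j$ attachments. Apply Step 3 to $T=K_{j,\nu}$, with $j$ hubs and $\nu$ sites, and call the chosen pockets $Q_1,\dots,Q_\nu$.

Let $P_i$ consist of $A$, the hubs, $Q_i$, and the edges with an end in $Q_i$. The hubs and $A$ serve as both its left and its right vertices. Then $\sur(P_i)=\gain(Q_i)$, which is positive by criticality. So $P_1\cdots P_\nu$ is the required chain.

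From now on, every pocket meeting $V_B$ has three attachments.

\paragraph{Step 5: Either $3+a>r$ or a rich pocket meets $V_B$.}
Take hubs $z_1,\dots,z_{\nu+3}$, two of them adjacent when their indices differ by at most three. This is a plane triangulation, built by inserting each $z_{i+3}$ into the face $z_iz_{i+1}z_{i+2}$. For each $i\in[\nu]$, both $z_iz_{i+1}z_{i+3}$ and $z_iz_{i+2}z_{i+3}$ are faces.

If $3+a>r$, use no sites and put $Q_i=Q_i'=\emptyset$. Otherwise place a site in each of these $2\nu$ faces, adjacent to its three corners. By \eqref{homog}, we can choose rich pockets $Q_i,Q_i'$ for the two sites with index $i$. Apply Step 3.

Let $P_i$ have left vertices $z_i,z_{i+1},z_{i+2}$ followed by $A$, right vertices $z_{i+1},z_{i+2},z_{i+3}$ followed by $A$, and core $Q_i\cup Q_i'$. Its edges are those from $z_i$ to $\{z_{i+1},z_{i+2},z_{i+3}\}\cup A'$ and those with an end in the core. Then
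\[
\sur(P_i)=3+a-r+\gain(Q_i)+\gain(Q_i')>0,
\]
so $P_1\cdots P_\nu$ is again the required chain.

\paragraph{Step 6: The remaining case is impossible.}
Suppose that $3+a\le r$ and that no rich pocket meets $V_B$. Take a node $x$ in a plot at the centre of $B$. All its neighbours in $H$ lie in $V_B$. Hence every flap adjacent to $x$ has three attachments, which form a triangle of $\Sigma$.

If $x$ is adjacent in $H$ to a node, call this node $y$. Otherwise $x$ is adjacent to a flap, and we let $y$ be another attachment of that flap. In both cases $xy\in E(\Sigma)$.

By (G3), at most two triangles of $\Sigma$ contain $xy$. For each of them, take the union of the flaps whose neighbourhood is that triangle. Call these unions $Q$ and $Q'$, allowing either to be empty. They are disjoint and non-adjacent, and each is empty or a pocket meeting $V_B$. Therefore
\[
\gain(Q\cup Q')=\gain(Q)+\gain(Q')\le r-3-a .
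\]

Obtain $G'$ from $G-Q-Q'$ by identifying $x$ with $y$. It is a proper $R$-minor of $G$, since $x$ and $y$ are adjacent or are joined by a path through $Q\cup Q'$.

Consider the common neighbours of $x$ and $y$ in $G-Q-Q'$. At most $a$ of them lie in $A$. At most two are nodes, by (F2) and (G3). None lies in a flap, because every flap adjacent to both $x$ and $y$ was deleted. So the identification removes one vertex and at most $3+a$ edges, counting a possible edge $xy$. It follows that
\[
\omega(G')\ \ge\ \omega(G)-(r-3-a)+r-(3+a)\ =\ \omega(G),
\]
contrary to criticality.
\end{proof}

\section{Pruning critical graphs}\label{sec:prune}

We next find chains in critical graphs of bounded treewidth, and then combine the two cases.

\begin{lemma}\label{lem:btw}
Let $r\ge0$ be real, let $w\geq0$ and $\nu\ge1$ be integers, and put $\ell=(\nu+1)^{w+2}$. Let $(G,R)$ be critical, with $\tw(G-R)\le w$ and $|G-R|\ge3^\ell$. Then $G$ has a subgraph containing $R$ that is a chain of length $\nu$ and width at most $w+1+|R|$, with at most $3^{\ell+1}+w+1+|R|$ vertices.
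\end{lemma}

\begin{proof}
Put $G_0=G-R$ and $\partial S=N_{G_0}(S)$.

\paragraph{Nested sets.}
Take a nice tree decomposition of $G_0$ of width at most $w$, with an empty root bag. To each node assign the set of vertices that occur below it but not in its bag. Each such set $S$ has $|\partial S|\le w+1$.

Descend from the root, always moving to a child with a largest set. At each step a set of size $t$ is replaced by a subset of size at least $(t-1)/2$. For $i\in[\ell]$, let $S_i$ be the last set of size at least $3^i$ on this descent. Then $3^i\le|S_i|<2\cdot3^i$, so $S_1\subsetneq\dots\subsetneq S_\ell$.

\paragraph{Linking them.}
We claim the following for every $q\ge0$. Given $(\nu+1)^{q+1}$ strictly nested sets with boundaries of size at most $q$, there are $q'\le q$ and sets $T_0\subsetneq\dots\subsetneq T_\nu$, lying between the first and the last given set, such that
\begin{equation}\label{linked}
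|\partial T_i|=q'\ \text{ for all }i,\qquad |\partial S|\ge q'\ \text{ whenever }T_0\subseteq S\subseteq T_\nu .
\end{equation}
This is trivial for $q=0$. For $q>0$, divide the sequence into $(\nu+1)^q$ consecutive blocks of $\nu+1$ sets. If some block satisfies \eqref{linked} with $q'=q$, we are done. Otherwise each block has a set between its first and last members whose boundary has size less than $q$. These sets are strictly nested, and induction applies.

Use the claim with $q=w+1$. For each $i\in[\nu]$, the subgraph of $G_0$ induced by $(T_i\cup\partial T_i)\setminus T_{i-1}$ contains $q'$ disjoint paths from $\partial T_{i-1}$ to $\partial T_i$. Otherwise Menger's theorem gives a separator $X$ in this subgraph with $|X|<q'$. Add to $T_{i-1}$ all vertices reachable from $\partial T_{i-1}\setminus X$ in the subgraph without meeting $X$. The resulting set lies between $T_{i-1}$ and $T_i$ and has its boundary in $X$, contrary to \eqref{linked}.

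\paragraph{The patches.}
Fix an order on each set $\partial T_i\cup R$. Let $P_i$ have vertex set $(T_i\setminus T_{i-1})\cup\partial T_i\cup R$. Its edges are the edges of $G$ with an end in $T_i\setminus T_{i-1}$ and no end in $T_{i-1}$. Its left and right vertices are $\partial T_{i-1}\cup R$ and $\partial T_i\cup R$. The product $P_1\cdots P_\nu$ is a subgraph of $G$ of the stated width and size.

It remains to show that $P_i$ is positive. In $G$, contract the $q'$ paths found above and delete the other edges of $P_i$. Also delete the vertices of $T_i\setminus T_{i-1}$ that are not on these paths. Each path has exactly one vertex in $\partial T_{i-1}$ and exactly one in $\partial T_i$.

Every remaining edge either has an end in $T_{i-1}$ or has no end in $T_i$. The contraction is injective on $T_{i-1}\cup\partial T_{i-1}\cup R$ and on $V(G)\setminus T_i$, so it creates no loops or parallel edges. We have thus removed exactly $e(P_i)$ edges and $v(P_i)=|T_i\setminus T_{i-1}|>0$ vertices. The result is a proper $R$-minor of weight $\omega(G)-\sur(P_i)$, and criticality gives $\sur(P_i)>0$.
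\end{proof}

\begin{theorem}\label{thm:critical}
Let $r\ge0$ be a rational number with denominator $b$, and let $c,k\in\mathbb N$. One can compute $f(r,c,k)\le\exp_3(\poly(r+b+c+k))$ such that every critical pair $(G,R)$ with $|R|\le k$ and $\omega(G)\le c$ satisfies $|G|\le f(r,c,k)$.
\end{theorem}

\begin{proof}
Every $R$-minor of $G$ has weight at most $c$. Let $p\geq1$ be least with $\binom p2-r(p+k)>c$. Then $G-R$ has no $K_p$ minor.

Let $\nu_1$ be the least integer greater than $b\big(c+r(\alpha(p)+k+3)\big)$. Take $w_0$ from Lemma~\ref{lem:harvest} for $p,\nu_1,k$. By (C1), the chain in that lemma would have weight greater than $c$. Hence $\tw(G-R)\le w_0$.

Let $\nu_2$ be the least integer greater than $b\big(c+r(w_0+1+k)\big)$. By (C1) and Lemma~\ref{lem:btw},
\[
|G|\le k+3^{(\nu_2+1)^{w_0+2}} .
\]
The numbers $p$ and $\nu_1$ are polynomial in $r+b+c+k$, and $w_0$ is singly exponential. This gives the stated bound.
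\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $R$ be any $k$ vertices of $G$, and let $G'$ be a minimal $R$-minor of weight greater than $c$. Then $|G'|\ge k$ and $(G',R)$ is critical. If $G'$ has an edge, deleting it shows that $\omega(G')\le c+1$. Otherwise $\omega(G')\le0$. Take $n_1=f(r,\lceil|c|\rceil+1,k)$.
\end{proof}

\section{Computing densities and their obstructions}

\subsection{A small patch attains the density}

Call a patch $P$ \emph{repeatable in $\Fcal$} if $v(P)\ge1$ and all powers of $P$ belong to $\Fcal$. A repeatable patch shows that $\delta(\Fcal)\ge e(P)/v(P)$.

\begin{theorem}\label{thm:patch}
For every $h\ge1$ one can compute $g(h)\le\exp_5(\poly(h))$ with the following property. Let $\Fcal=\excl(\Zcal)$, where $\Zcal$ is a non-empty set of graphs on at most $h$ vertices each. Then
\[
\delta(\Fcal)=\max\Big(\{0\}\cup\big\{e(P)/v(P): P\text{ is repeatable in }\Fcal\text{ and }|P|\le g(h)\big\}\Big).
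\]
\end{theorem}

\begin{proof}
Take $w_0$ from Lemma~\ref{lem:harvest} with $p=h$, $k=0$ and $\nu=\iota(\alpha(h)+3,h)+1$. Set
\[
w=w_0+2(\alpha(h)+3),\qquad \nu'=\iota(w+1,h)+1,\qquad \ell=(\nu'+1)^{w+2},\qquad g(h)=3^{\ell+1}+w+1 .
\]
Here $\nu$ and $w$ are at most $\exp_2(\poly(h))$, while $\nu'$ and $\ell$ are at most $\exp_4(\poly(h))$.

Fix a real $r$ with $0\le r<\delta(\Fcal)$. The weights of graphs in $\Fcal$ are unbounded above, and hence so are the weights of its critical graphs. All these graphs are $K_h$-minor-free.

We first show that the graphs in $\Fcal$ of treewidth at most $w$ have unbounded weight. This is clear if all critical graphs in $\Fcal$ have treewidth at most $w_0$. Otherwise Lemma~\ref{lem:harvest} gives a chain of length $\nu$ in $\Fcal$. By Lemma~\ref{lem:pump}, some product of consecutive patches of this chain is repeatable. Its powers have unbounded weight, and by (C2) they have treewidth at most $w$.

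Passing to critical minors, we find critical graphs in $\Fcal$ of treewidth at most $w$ and arbitrarily large weight. One of them has at least $3^\ell$ vertices. By Lemma~\ref{lem:btw}, it contains a chain of length $\nu'$ and width at most $w+1$ on at most $g(h)$ vertices. Lemma~\ref{lem:pump} now yields a repeatable patch $P$ with $|P|\le g(h)$ and $e(P)/v(P)>r$.

There are finitely many patches on at most $g(h)$ vertices, and $r$ can be taken arbitrarily close to $\delta(\Fcal)$. So the maximum is at least $\delta(\Fcal)$. The reverse inequality was noted above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List all patches $P$ with $|P|\le g(h)$ and $v(P)\ge1$. Smaller powers of a patch are subgraphs of larger ones. So, by Lemma~\ref{lem:pump}, a patch $P$ of width $k$ is repeatable if and only if $P^{\iota(k,h)+1}$ has no minor in $\Zcal$. Test this by exhaustive search, and output the maximum in Theorem~\ref{thm:patch}.

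All graphs involved have elementary size, so the running time is elementary. The denominator of the output is at most $g(h)$.
\end{proof}

\subsection{The obstructing fans}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Put $q=\lfloor r\rfloor+1$. Let $\Qcal_r$ consist of all $r$-petals, up to isomorphism, with at most $q$ roots and at most $\max\{q+1,f(r,1,q)\}$ vertices. If $\Fcal$ contains all fans of an $r$-petal $(Q,R)$, then $\delta(\Fcal)\ge\|Q\|/|Q-R|>r$.

Conversely, suppose $\delta(\Fcal)>r$. By Theorem~\ref{thm:patch}, some positive patch $P$, say of width $k$, is repeatable in $\Fcal$. Define a partial injection $\sigma$ on $[k]$ by setting $\sigma(i)=j$ when the $i$-th left vertex of $P$ is its $j$-th right vertex. Choose a positive multiple $m$ of $k!$ with $m\cdot\sur(P)>rk$.

The map $\sigma^m$ is the identity on the cycles of $\sigma$ and is undefined elsewhere. So each vertex that is both left and right in $P^m$ has the same index in both sequences. Let $R$ be the set of these vertices. It is independent, and $\|P^m\|>r|P^m|$, so $(P^m,R)$ is an $r$-petal. In a power of $P^m$, the factors in odd positions pairwise share exactly $R$. Hence all fans of this petal belong to $\Fcal$.

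Gains add up over the components of $P^m-R$, so some component $K$ has positive gain in $P^m$. Let $R'\subseteq R$ be its neighbourhood.

If $|R'|\ge q$, contract $K$ to one vertex and keep $q$ of the roots. This gives the star $K_{1,q}$ rooted at its leaves, which belongs to $\Qcal_r$.

Otherwise, start from the petal induced by $V(K)\cup R'$ and take a minimal $R'$-minor $Q$ that is still an $r$-petal with roots $R'$. Then $(Q,R')$ is critical. Deleting an edge shows that $\|Q\|\le r|Q-R'|+1$, so $\omega(Q)\le1$. By Theorem~\ref{thm:critical}, $(Q,R')\in\Qcal_r$.

In both cases the operations can be carried out independently in every copy of a fan. So all fans of the resulting member of $\Qcal_r$ belong to $\Fcal$.
\end{proof}

\section{Consequences and open problems}

\paragraph{Gaps between densities.}
Eppstein's well-ordering theorem implies that every number is followed by an interval containing no limiting density. For rational numbers we can bound its length.

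\begin{corollary}
Let $r\ge0$ be a rational number with denominator $b$. Every proper minor-closed class with $\delta(\Fcal)>r$ satisfies $\delta(\Fcal)\ge r+1/\exp_3(\poly(r+b))$.
\end{corollary}

\begin{proof}
Every $(Q,R)\in\Qcal_r$ satisfies $\|Q\|/|Q-R|\ge r+1/(b|Q|)$. Apply Theorem~\ref{thm:obs}.
\end{proof}

\paragraph{The periodic term.}
We compute the slope of $\ex_\Fcal$, and we decide every rational linear upper bound that is claimed from a specified order onwards. We do not compute the period of $\ex_\Fcal(n)-\delta(\Fcal)n$, or the order at which the periodicity proved in \cite{KN} begins. This appears to require a version of Lemma~\ref{lem:harvest} for weight zero that also controls the number of vertices modulo the period.

\paragraph{Better bounds.}
The graphs in Theorem~\ref{thm:finite} cannot be bounded independently of the denominator. For $r=3-1/b$ and $c=0$, every planar triangulation on $6b+1$ vertices is a minor-minimal graph with more than $r|G|$ edges. Is there a bound polynomial in $b$ when $\lceil r\rceil$, $c$ and $k$ are bounded? We also leave open the complexity of computing $\delta(\excl(\Zcal))$, and whether its denominator is at most exponential in a polynomial of $h$.

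\end{document}
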